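\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\self}{\mathrm{self}}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\veta}{{\boldsymbol\eta}}
\newcommand{\vomega}{{\boldsymbol\omega}}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\ve}{{\boldsymbol e}}
\newcommand{\vv}{{\boldsymbol v}}
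\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vy}{{\boldsymbol y}}
\newcommand{\vzero}{{\boldsymbol 0}}
\newcommand{\one}{{\boldsymbol 1}}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}
\title{Instance-Specific Sharp Rates for Least Squares under a Separable Convex Constraint, at Every Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the risk of the least squares estimator in the sequence model over an arbitrary generalized Orlicz ball $\{\sum_j\psi_j(\beta_j)\le1\}$. The formula is built from one-dimensional integrals. It holds for every signal, dimension and noise level, under Gaussian noise or any i.i.d.\ symmetric noise with log-concave tails. Shang recently obtained sharp rates for $\ell_q$ ellipsoids, $\ell_1$ balls and $kB_1^N\cap B_\infty^N$ when the rate exceeds a multiple of the noise variance. For these bodies our formula takes a simpler form, needs no such condition, and is uniform in $q\in[1,\infty)$. We also show that, for fixed $q>1$, the condition can be deleted from Shang's theorem on $\ell_q$ ellipsoids, under the same noise assumptions. Finally, for arbitrary independent noise, we identify the risk up to a factor $1+o(1)$ whenever it is much larger than $\bE\max_j\xi_j^2$.
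\end{abstract}

\section{Introduction}

We observe $\vy=\bbeta^\star+\bxi\in\bR^N$, where the signal $\bbeta^\star$ lies in a known closed convex set $T$ and the coordinates of the noise $\bxi$ have variance $\sigma^2$. The constrained least squares estimator (LSE) and its risk are
\[
\hat\bbeta=\Proj_T[\vy]=\argmin_{\bbeta\in T}\|\vy-\bbeta\|_2^2,\qquad \cR(\bbeta^\star)=\bE\|\hat\bbeta-\bbeta^\star\|_2^2 .
\]
An \emph{instance-specific sharp rate} is a function of $T$, $\bbeta^\star$ and the noise that bounds $\cR(\bbeta^\star)$ from both sides up to constants.

For Gaussian noise, Chatterjee \cite{Cha14} proved that $\cR(\bbeta^\star)\asymp t_{\bbeta^\star}^2$ whenever $t_{\bbeta^\star}\ge C\sigma$, where $t_{\bbeta^\star}$ maximizes
\[
t\mapsto\bE\sup\bigl\{\langle\bxi,\bbeta-\bbeta^\star\rangle:\ \bbeta\in T,\ \|\bbeta-\bbeta^\star\|_2\le t\bigr\}-t^2/2 .
\]
This localized width is hard to evaluate; see \cite{WFW20} for Euclidean ellipsoids. The worst case over $\bbeta^\star$ is studied in \cite{PN24} and, for $\ell_q$ balls, in \cite{AJPU25}. At $\bbeta^\star=\vzero$, bounds for the $\ell_1$ ball appear in \cite{PZ26}, and reverse H\"older inequalities and upper bounds for general convex sets in \cite{Pat26}.

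Our starting point is the work of Shang \cite{Sha26}, which gives explicit rates at arbitrary signals. Call $\bxi$ a \emph{Poincar\'e noise} if it is symmetric, has covariance $\sigma^2I_N$, and satisfies $\Var F(\bxi)\le C_{\rm P}\sigma^2\bE\|\nabla F(\bxi)\|_2^2$ for all $C^1$ functions $F$. Gaussian noise has $C_{\rm P}=1$. For $\va\in(0,\infty)^N$, let $E_q(\va)=\{\bbeta:\sum_j|\beta_j/a_j|^q\le1\}$.

\begin{Theorem}[{\cite[Theorem 2, Section 3.4, Remarks 1 and 3]{Sha26}}]\label{theo:shang}
Let $1<q<\infty$, $T=E_q(\va)$, and let $\bxi$ be a Poincar\'e noise. Let $\zeta_j(t)$ minimize $\frac12(t-s)^2+\frac{\lambda_\self}{q}|s/a_j|^q$ over $s\in\bR$, where $\lambda_\self$ is determined by
\begin{equation}\label{eq:shang_calibration}
\sum_{j=1}^N\bE|\zeta_j(y_j)/a_j|^q=\bE\min\Bigl\{1,\sum_{j=1}^N|y_j/a_j|^q\Bigr\}.
\end{equation}
Put
\[
r_\self^2=\sum_{j=1}^N\min\Bigl\{|\beta_j^\star|,\frac{\lambda_\self|\beta_j^\star|^{q-1}}{a_j^q}\Bigr\}^2+\sum_{j=1}^N\min\Bigl\{\sigma,\Bigl(\frac{a_j^q\sigma}{\lambda_\self}\Bigr)^{\frac1{q-1}}\Bigr\}^2 .
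\]
With constants depending on $q$ and $C_{\rm P}$, one has $\cR(\bbeta^\star)\lesssim r_\self^2+\sigma^2$, and $\cR(\bbeta^\star)\asymp r_\self^2$ provided $r_\self\ge C'\sigma$.
\end{Theorem}

The same paper treats $\ell_1$ balls and $kB_1^N\cap B_\infty^N$ under the analogous nondegeneracy condition. In both \cite{Cha14} and \cite{Sha26}, the condition comes from a concentration argument with an additive error of order at least $\sigma^2$. The risk can be far smaller than this error, and it then need not be given by $\sigma^2$, by the diameter of $T$, or by $t_{\bbeta^\star}^2$.

\begin{Example}\label{ex:chatterjee}
Take Gaussian noise and $T=E_2(\va)$ with $\va=(1,N^{-1/4},\dots,N^{-1/4})$. Then $t_{\vzero}\to1$ as $\sigma\to\infty$, whereas $\cR(\vzero)\lesssim N^{-1/2}$ for every $\sigma$.
\end{Example}

This paper removes both the nondegeneracy condition and the restriction to particular bodies.
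\begin{framed}
\noindent One formula gives the risk of the LSE up to absolute constants, for every generalized Orlicz ball, every signal and every noise level.
\end{framed}

\subsection{Structure of this work}
Section~\ref{sec:main} states the results, gives examples that show the role of their hypotheses, and explains the method. Section~\ref{sec:analysis} proves Theorems~\ref{theo:main} and~\ref{theo:noise}. Appendix~\ref{app:bodies} proves Theorems~\ref{theo:bodies} and~\ref{theo:fixed_q}. Appendix~\ref{app:aux} contains the probabilistic tools and the computations for all the examples.

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants are absolute unless we say otherwise. The unit ball of $\|\cdot\|_q$ is $B_q^N$, and $\ve_1,\dots,\ve_N$ is the standard basis. For $r\in(0,\infty]$, let $[x]_r=\max\{-r,\min\{x,r\}\}$, applied coordinatewise to vectors. We put $x_+=\max\{x,0\}$ and $2^\bZ=\{2^m:m\in\bZ\}$.

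\section{Main Results}\label{sec:main}

\paragraph{Generalized Orlicz balls.}
For each $j$, let $I_j\subset\bR$ be a closed interval of positive, possibly infinite, length that contains $0$. Let $\psi_j:I_j\to[0,\infty)$ be continuous and convex with $\psi_j(0)=0$. Set
\begin{equation}\label{eq:T}
K=\prod_{j=1}^NI_j,\qquad \Psi(\bbeta)=\sum_{j=1}^N\psi_j(\beta_j),\qquad T=\{\bbeta\in K:\Psi(\bbeta)\le1\}.
\end{equation}
The $\psi_j$ need not be equal, even or smooth, and no growth condition is imposed.

\begin{Assumption}\label{ass:noise}
The $\xi_j$ are i.i.d.\ and symmetric, with variance $\sigma^2>0$. The tail $G(t)=\bP(|\xi_1|>t)$ satisfies $G(0)=1$, and $-\log G:[0,\infty)\to[0,\infty]$ is convex.
\end{Assumption}
This covers Gaussian noise, every symmetric log-concave density, and random signs.

The rate is the minimum of two quantities. For $\lambda\ge0$, let
\[
\eta_{\lambda,j}(t)=\argmin_{s\in I_j}\Bigl\{\frac12(t-s)^2+\lambda\psi_j(s)\Bigr\},\qquad \veta_\lambda(\vx)=(\eta_{\lambda,j}(x_j))_{j=1}^N .
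\]
The first quantity is the risk of a \emph{surrogate estimator} $\tilde\bbeta=\veta_{\tilde\lambda}(\vy)$, which satisfies the constraint on average:
\begin{equation}\label{eq:rtilde}
\tilde\lambda=\min\Bigl\{\lambda\ge0:\sum_{j=1}^N\bE\psi_j(\eta_{\lambda,j}(y_j))\le1\Bigr\},\qquad
\tilde r^2=\sum_{j=1}^N\bE\bigl|\eta_{\tilde\lambda,j}(y_j)-\beta_j^\star\bigr|^2 .
\end{equation}
The second quantity depends only on $T$, as described by \eqref{eq:T}, and on the noise. For $r>0$ and $0\le u<1$, let
\begin{equation}\label{eq:lambda_r}
\lambda_r(u)=\min\Bigl\{\lambda\ge0:\sum_{j=1}^N\bE\psi_j\bigl([\eta_{\lambda,j}(\xi_j)]_r\bigr)\le1-u\Bigr\},
\end{equation}
and let $\rho^2=\inf_{r>0}\Gamma(r)$, where
\begin{equation}\label{eq:Gamma}
\Gamma(r)=\sum_{j=1}^N\bE\bigl[\eta_{\lambda_r(0),j}(\xi_j)\bigr]_r^2+\sum_{j=1}^N\int_{\{s\in I_j:\,|s|>r,\ \psi_j(s)<1\}}|s|\,G\Bigl(|s|+\lambda_r(\psi_j(s))\,|\psi_j'(s)|\Bigr)\dd s .
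\end{equation}
The minima in \eqref{eq:rtilde} and \eqref{eq:lambda_r} exist; see Section~\ref{sec:prelim}.

\begin{Theorem}\label{theo:main}
There are absolute constants $c,C>0$ such that, under Assumption~\ref{ass:noise}, for every $N$, every $T$ of the form \eqref{eq:T}, every $\bbeta^\star\in T$ and every $\sigma>0$,
\[
c\,r_\star^2\le\cR(\bbeta^\star)\le C\,r_\star^2,\qquad\text{where}\qquad r_\star^2=\min\bigl\{\tilde r^2,\ \|\bbeta^\star\|_2^2+\rho^2\bigr\}.
\]
More precisely, $\cR(\bbeta^\star)\asymp\tilde r^2$ if $\|\bbeta^\star\|_\infty>\sigma/12$ or $\tilde r\ge C\sigma$, and $\cR(\bbeta^\star)\asymp\|\bbeta^\star\|_2^2+\rho^2$ if $\|\bbeta^\star\|_\infty\le\sigma/12$.
\end{Theorem}

\paragraph{$\ell_q$ ellipsoids, $\ell_1$ balls and the $k$-interpolated body.}
For the bodies considered in \cite{Sha26}, a suitable choice of the intervals $I_j$ makes the second quantity unnecessary.

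\begin{Theorem}\label{theo:bodies}
Grant Assumption~\ref{ass:noise}, and let $T$ be one of the following.
\begin{enumerate}
\item $T=E_q(\va)$ with $1\le q<\infty$, described by $\psi_j(s)=|s/a_j|^q$ on $I_j=[-2^{1/q}a_j,2^{1/q}a_j]$.
\item $T=kB_1^N\cap B_\infty^N$ with $k\ge1$, described by $\psi_j(s)=|s|/k$ on $I_j=[-1,1]$.
\end{enumerate}
Then $\cR(\bbeta^\star)\asymp\tilde r^2$ for every $\bbeta^\star\in T$ and every $\sigma>0$. The constants are absolute; in particular, they do not depend on $q$.
\end{Theorem}

If the constants may depend on $q>1$, then the rate of Theorem~\ref{theo:shang} is itself always sharp, also for noise with dependent coordinates. Below the noise variance it has a closed form.

\begin{Theorem}\label{theo:fixed_q}
In the setting of Theorem~\ref{theo:shang}, $\cR(\bbeta^\star)\asymp r_\self^2$ for every $\bbeta^\star\in T$ and every $\sigma>0$. Moreover, with $q'=q/(q-1)$,
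\begin{equation}\label{eq:closed}
\min\{\cR(\bbeta^\star),\sigma^2\}\asymp\min\Bigl\{\|\bbeta^\star\|_2^2+\frac{\sum_ja_j^{2q'}}{\|\va\|_{q'}^{2q'-2}},\ \sigma^2\Bigr\}.
\end{equation}
The constants depend only on $q$ and $C_{\rm P}$.
\end{Theorem}

\paragraph{General noise.}
When the risk is large, neither tail regularity nor a Poincar\'e inequality is needed. Let $\bE\|\bxi\|_2^2<\infty$. Call $\kappa>0$ a \emph{concentration scale} of $\bxi$ if every convex $F:\bR^N\to\bR$ with $1$-Lipschitz gradient satisfies
\begin{equation}\label{eq:kappa}
\bE|F(\bxi)-\bE F(\bxi)|\le\kappa\bigl(\bE\|\nabla F(\bxi)\|_2^2\bigr)^{1/2}+\kappa^2 .
\end{equation}
For a Poincar\'e noise one can take $\kappa^2=C_{\rm P}\sigma^2$. By Lemma~\ref{lem:kappa}, one can take $\kappa^2=8\sigma^2$ under Assumption~\ref{ass:noise}, and $\kappa^2=49\,\bE\max_j\xi_j^2$ for any nonzero noise with independent coordinates. The last case allows discrete, asymmetric, heteroscedastic and heavy-tailed noise.

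\begin{Theorem}\label{theo:noise}
Let $T$ be as in \eqref{eq:T}, let $\bbeta^\star\in T$, and let $\kappa$ be a concentration scale of $\bxi$. Then
\[
\bE\|\hat\bbeta-\tilde\bbeta\|_2^2\lesssim\kappa\tilde r+\kappa^2 .
\]
Hence $\cR(\bbeta^\star)+\kappa^2\asymp\tilde r^2+\kappa^2$, and $\cR(\bbeta^\star)/\tilde r^2\to1$ whenever $\tilde r/\kappa\to\infty$.
\end{Theorem}

\subsection{Examples}\label{sec:examples}
Each example rules out a natural strengthening of the results above. In all of them $\bbeta^\star=\vzero$.

\begin{Example}[Theorem~\ref{theo:fixed_q} has no analogue at $q=1$]\label{ex:l1}
Let $N=1$, $T=[-1,1]$, and let the noise be Gaussian. The risk is at most $1$, while the rate of \cite[Theorem 3]{Sha26} for the $\ell_1$ ball tends to infinity with $\sigma$. The bounded intervals in Theorem~\ref{theo:bodies} correct this.
\end{Example}

\begin{Example}[The second quantity is needed]\label{ex:second}
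Let the noise be standard Gaussian and let $\psi_1(s)=|s|$ on $[-1,1]$. For $j\ge2$, let $\psi_j(s)=w|s|$ on $[-\alpha,\alpha]$, where $w=N^{-1/4}$ and $(N-1)w\alpha=1-\delta$. Here $K$ is the smallest box containing $T$. Yet $\tilde r^2/\cR(\vzero)\to\infty$ when $N\to\infty$ and then $\delta\to0$.
\end{Example}

\begin{Example}[A Poincar\'e inequality cannot replace Assumption~\ref{ass:noise}]\label{ex:poincare}
There are i.i.d.\ Poincar\'e noises with $C_{\rm P}\le4e$ and bodies $E_1(\va)$, described as in Theorem~\ref{theo:bodies}, for which $\cR(\vzero)/\tilde r^2$ is arbitrarily large. So Theorems~\ref{theo:main} and~\ref{theo:bodies} fail for that class of noises.
\end{Example}

\begin{Example}[Two constraints]\label{ex:two}
Let the $\xi_j$ be independent and uniform on $\{-\sigma,\sigma\}$, and let
\[
T=\Bigl\{\bbeta:\ \beta_2\ge0,\quad|\beta_1|+\beta_2/\varepsilon\le1,\quad|\beta_1|+(1+\varepsilon)\sum_{j\ge3}|\beta_j|\le1\Bigr\}.
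\]
Form the surrogate with two multipliers, chosen so that the last two constraints hold with equality on average. For large $\sigma$, its risk is at most $2\varepsilon^2+1/(N-2)$, while $\cR(\vzero)\ge1/4$.
\end{Example}

\subsection{Comments}

\begin{Remark}
Comparing the LSE with a proximal estimator that has a deterministic multiplier is the idea of \cite{Sha26}, as is the use of strong convexity to bound the distance between the two. See also \cite{Cel19} on approximate separability for symmetric penalties. For the bodies and noises treated in \cite{Sha26}, the mean squared distance is shown there to be $O(\sigma^2)$, which is sharper than the bound of Theorem~\ref{theo:noise}. What that theorem adds is the wider class of noises. The main new ingredients here are Propositions~\ref{prop:upper} and~\ref{prop:lower}, which have no additive error.
\end{Remark}

\begin{Remark}
For general independent noise, the scale $\bE\max_j\xi_j^2$ cannot be replaced by $\sigma^2$. Let $\xi_j=\pm1$ with probability $\varepsilon/(2N)$ each, and $\xi_j=0$ otherwise. Let $\psi_j(s)=|s|/\varepsilon$ on $\bR$ and $\bbeta^\star=\vzero$. Then $\tilde\lambda=0$ and $\tilde r^2=\varepsilon=N\sigma^2$, but $\cR(\vzero)\le\varepsilon^3$.
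\end{Remark}

To read \eqref{eq:Gamma}, regard the constraint as a unit budget shared by the coordinates, and $\lambda$ as its price. Up to magnitude $r$, all coordinates pay the common price $\lambda_r(0)$; this gives the first sum. To reach a larger value $s$, coordinate $j$ must take the amount $\psi_j(s)$ away from the others, which raises the price to $\lambda_r(\psi_j(s))$; this gives the second sum. Localizing in $\ell_\infty$ instead of $\ell_2$ keeps everything separable.

The difficulty in the upper bound is that the random price paid by the LSE may be below its deterministic counterpart. The budget left unused by some coordinates may then be taken by a coordinate on which $\psi_j$ has a much smaller slope, and which therefore moves far. Log-concavity of the tail prevents this. If a decrease of the price makes moves at slope $P$ more likely by a constant factor, then it makes moves at slope $MP$ more likely by a factor exponential in $M$. The steep coordinates thus absorb their own fluctuations, and the fluctuations that remain can be summed over all dyadic slopes without a logarithmic loss. For the lower bound, we use an inequality of Feige \cite{Fei06} to show that, with constant probability, the other coordinates leave enough budget for a given one.

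\section{Analysis for generalized Orlicz balls}\label{sec:analysis}

\subsection{Preliminaries}\label{sec:prelim}
Each $\eta_{\lambda,j}$ is a proximal map that fixes $0$. It is therefore nondecreasing and $1$-Lipschitz, and $\eta_{\lambda,j}(t)$ lies between $0$ and $t$. It is continuous in $\lambda\ge0$, by compactness and uniqueness of the minimizer.

A \emph{pair} $(j,s)$ consists of an index $j$ and a nonzero interior point $s$ of $I_j$. All integrals in $s$ run over such points. Let $p_j(s)$ be the absolute value of the one-sided derivative of $\psi_j$ at $s$, taken away from the origin. It is nondecreasing in $|s|$ on each side of $0$, and $\psi_j(s)\le|s|p_j(s)$. The first-order condition gives
\begin{equation}\label{eq:threshold}
\eta_{\lambda,j}(t)/s>1\quad\Longleftrightarrow\quad t\sign(s)>|s|+\lambda p_j(s).
\end{equation}
In particular, $|\eta_{\lambda,j}(t)|$ is nonincreasing in $\lambda$. For $r\in(0,\infty]$, put
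\[
S_r(\lambda)=\Psi\bigl([\veta_\lambda(\vy)]_r\bigr),\qquad B_r(\lambda)=\bE S_r(\lambda),\qquad\pi_\lambda(j,s)=\bP\bigl(y_j\sign(s)>|s|+\lambda p_j(s)\bigr).
\]
By \eqref{eq:threshold} and Tonelli's theorem,
\begin{equation}\label{eq:layer}
\bE\phi\bigl([\eta_{\lambda,j}(y_j)]_r\bigr)=\int_{|s|\le r}|\phi'(s)|\,\pi_\lambda(j,s)\dd s
\end{equation}
whenever $\phi$ is locally absolutely continuous on $I_j$, vanishes at $0$, and is nondecreasing in $|s|$ on each side of $0$.

The function $S_r$ is continuous and nonincreasing. Comparison with $\bbeta=\vzero$ gives $\lambda S_r(\lambda)\le\|\vy\|_2^2/2$. So $\hat\lambda=\min\{\lambda\ge0:S_\infty(\lambda)\le1\}$ exists, and
\begin{equation}\label{eq:kkt}
\hat\bbeta=\veta_{\hat\lambda}(\vy),\qquad\Psi(\hat\bbeta)=1\ \text{ if }\hat\lambda>0 .
\end{equation}
Indeed, $\veta_{\hat\lambda}(\vy)$ is feasible, minimizes the Lagrangian over $K$, and satisfies complementary slackness.

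By dominated and monotone convergence, $B_r$ is finite and continuous on $(0,\infty)$, tends to $0$ at infinity, and tends to $B_r(0)\in[0,\infty]$ at $0$. We extend \eqref{eq:lambda_r} to any signal by $\lambda_r(u)=\min\{\lambda\ge0:B_r(\lambda)\le1-u\}$. This minimum exists, is nondecreasing in $u\in[0,1)$, and satisfies
\begin{equation}\label{eq:tight}
B_r(\lambda_r(u))=1-u\quad\text{ if }\lambda_r(u)>0 .
\end{equation}
Let $\mu_j(s)=\lambda_r(0)$ if $|s|\le r$, and $\mu_j(s)=\lambda_r(\psi_j(s))$ if $|s|>r$ and $\psi_j(s)<1$. Define
\[
\Gamma_{\bbeta^\star}(r)=\sum_{j=1}^N\int_{\{|s|\le r\}\cup\{\psi_j(s)<1\}}2|s|\,\pi_{\mu_j(s)}(j,s)\dd s .
\]
By \eqref{eq:layer}, $\Gamma_{\bbeta^\star}(\infty)=\bE\|\tilde\bbeta\|_2^2$, and under Assumption~\ref{ass:noise}, $\Gamma_\vzero(r)=\Gamma(r)$.

Whenever Assumption~\ref{ass:noise} is in force, we rescale so that $\sigma=1$. Let $h$ be the right derivative of $-\log G$, with $h=\infty$ where $G=0$. It is nondecreasing. We have $G(1/2)\ge e^{-1}$. Otherwise $G(t)\le e^{-2t}$ for $t\ge1/2$, and then $1=\int_0^\infty2tG(t)\dd t\le\frac14+\frac12$. By convexity of $-\log G$,
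\begin{equation}\label{eq:small}
G(1/4)\ge\tfrac12,\qquad h(1/4)\le4,\qquad G\bigl(\tfrac t2+\tfrac18\bigr)\ge\tfrac12G(t)\quad\text{for }t\ge0 .
\end{equation}
The last bound follows from the first when $t\le1/4$, and from monotonicity otherwise.

Since $\Proj_T$ is $1$-Lipschitz,
\begin{equation}\label{eq:shift}
\bigl|\cR(\bbeta^\star)^{1/2}-\cR(\vzero)^{1/2}\bigr|\le2\|\bbeta^\star\|_2 .
\end{equation}
The next observation is used for the surrogate in \cite[Section 3.5]{Sha26}. It applies equally to the LSE.

\begin{Lemma}\label{lem:floor}
Let $t,c>0$. If $\bP(\xi_j>t)\ge c$ and $\bP(\xi_j<-t)\ge c$ for all $j$, then $\cR(\bbeta^\star)$ and $\tilde r^2$ are both at least $c\sum_j\min\{|\beta_j^\star|,t\}^2$.
\end{Lemma}
\begin{proof}
Both $\hat\beta_j$ and $\tilde\beta_j$ lie between $0$ and $y_j$. If $\beta_j^\star\ge0$ and $\xi_j<-t$, they are at most $(\beta_j^\star-t)_+$, so their error is at least $\min\{\beta_j^\star,t\}$. The case $\beta_j^\star<0$ is symmetric.
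\end{proof}

\subsection{Surrogate estimator: proof of Theorem~\ref{theo:noise}}
Define
\[
F_\lambda(\vx)=\max_{\bbeta\in K}\Bigl\{\langle\vx,\bbeta-\bbeta^\star\rangle-\frac12\|\bbeta-\bbeta^\star\|_2^2+\lambda(1-\Psi(\bbeta))\Bigr\},
\]
and let $F_T(\vx)$ be the maximum of the first two terms over $\bbeta\in T$. Both functions are convex in $\vx$. Their gradients are $\veta_\lambda(\bbeta^\star+\vx)-\bbeta^\star$ and $\Proj_T[\bbeta^\star+\vx]-\bbeta^\star$, which are $1$-Lipschitz. From now on they are evaluated at $\bxi$. The map $\lambda\mapsto F_\lambda$ is convex, and $F_T=\min_{\lambda\ge0}F_\lambda$ by \eqref{eq:kkt}. The mean $f(\lambda)=\bE F_\lambda$ is finite, convex and continuous on $[0,\infty)$. Taking $\bbeta=\vzero$ shows that $f(\lambda)\to\infty$ as $\lambda\to\infty$.

Let $f_0=f(\tilde\lambda)$ and $D^2=\bE\|\hat\bbeta-\tilde\bbeta\|_2^2$. The objective above is $1$-strongly concave. Testing it at $\hat\bbeta$ and at $\tilde\bbeta$ gives
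\[
F_{\tilde\lambda}\ge F_T+\tfrac12\|\hat\bbeta-\tilde\bbeta\|_2^2,\qquad F_\lambda\ge F_{\tilde\lambda}+(\lambda-\tilde\lambda)(1-\Psi(\tilde\bbeta))+\tfrac12\|\veta_\lambda(\vy)-\tilde\bbeta\|_2^2 .
\]
Either $\bE\Psi(\tilde\bbeta)=1$, or $\tilde\lambda=0$ and $\bE\Psi(\tilde\bbeta)\le1$. Hence
\begin{equation}\label{eq:gap}
D^2\le2(f_0-\bE F_T),\qquad\bE\|\veta_\lambda(\vy)-\tilde\bbeta\|_2^2\le2(f(\lambda)-f_0).
\end{equation}

Put $\delta=2000(\kappa\tilde r+\kappa^2)$ and $[\lambda_-,\lambda_+]=\{\lambda\ge0:f(\lambda)\le f_0+\delta\}$. Let $m$ be the midpoint of this interval. For $\lambda$ in the interval, \eqref{eq:kappa} and \eqref{eq:gap} give
\[
\bE|F_\lambda-f(\lambda)|\le\kappa(\tilde r+\sqrt{2\delta})+\kappa^2\le\delta/24 .
\]
By Markov's inequality, with probability at least $1/2$ we have $|F_\lambda-f(\lambda)|\le\delta/3$ at all four points $\lambda_-,\lambda_+,\tilde\lambda,m$. On this event $F_{\lambda_+}>F_{\tilde\lambda}$, and $F_{\lambda_-}>F_{\tilde\lambda}$ unless $\lambda_-=0$. So $F_\lambda$ attains its minimum at some $\lambda\in[\lambda_-,\lambda_+]$. Convexity then yields
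\[
F_T=F_\lambda\ge2F_m-F_{2m-\lambda}\ge2F_m-\max\{F_{\lambda_-},F_{\lambda_+}\}\ge f_0-2\delta .
\]
As this holds with probability at least $1/2$, another use of \eqref{eq:kappa} gives
\[
f_0-\bE F_T\le2\delta+2\bE|F_T-\bE F_T|\le2\delta+2\kappa(\tilde r+D)+2\kappa^2 .
\]
With \eqref{eq:gap}, this proves $D^2\lesssim\kappa\tilde r+\kappa^2$. The other assertions follow from $|\cR(\bbeta^\star)^{1/2}-\tilde r|\le D$. \qed

\subsection{The upper bound on the estimation error}

\begin{Proposition}\label{prop:upper}
Grant Assumption~\ref{ass:noise} with $\sigma=1$, and suppose that $\|\bbeta^\star\|_\infty\le\tau:=1/12$. Then $\bE\|\hat\bbeta\|_2^2\lesssim\Gamma_{\bbeta^\star}(r)$ for every $r\in(0,\infty]$.
\end{Proposition}

We keep these hypotheses, and a fixed $r$, throughout the subsection. For a slope $P>0$ and a price $\mu\ge0$, define the reduced price
\[
\nu_P(\mu)=\Bigl(\mu-\frac1{P\,h(2\mu P+\tau)}\Bigr)_+,
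\]
with $1/0=\infty$ and $1/\infty=0$. It is nondecreasing in $\mu$ and at most $\mu$. Passing from $\mu$ to $\nu_P(\mu)$ has little effect on slopes below $P$, and a large effect on slopes far above $P$.

\begin{Lemma}\label{lem:price}
Let $\nu=\nu_P(\mu)$, let $(j,s)$ be a pair, and write $p=p_j(s)$.
\begin{enumerate}
\item If $p\le P$, then $\bP(y_j\sign(s)>2|s|+\nu p)\le2e\,\pi_\mu(j,s)$.
\item If $\nu>0$ and $p\ge8P$, then $\pi_\nu(j,s)\ge e^{p/(2P)}\pi_\mu(j,s)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Extend $G$ by $1$ on $(-\infty,0)$; then $-\log G$ is convex on $\bR$. The function $Q(x)=\bP(\xi_1>x)$ satisfies $G/2\le Q\le G$ on $\bR$, and $Q=G/2$ on $[0,\infty)$. Put $h_0=h(2\mu P+\tau)$ and $t=|s|+\mu p-\beta_j^\star\sign(s)$, so that $\pi_\mu(j,s)=Q(t)$.

For item~1, the probability in question is $Q(t+|s|-(\mu-\nu)p)$. If $|s|\ge(\mu-\nu)p$, it is at most $Q(t)$. Otherwise $\nu<\mu$, so $h_0<\infty$. Also $|s|\le\mu P$, so $t\le2\mu P+\tau$. The probability is then at most
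\[
G(t-(\mu-\nu)P)\le e^{(\mu-\nu)Ph_0}G(t)\le eG(t)\le2eQ(t).
\]

For item~2, note first that $\mu P>\tau$. Otherwise \eqref{eq:small} would give $\mu Ph_0\le\tau h(1/4)<1$, and hence $\nu=0$. Therefore $t'=t-(\mu-\nu)p/2$ satisfies
\[
t\ge t'\ge\mu p/2-\tau\ge4\mu P-\tau\ge2\mu P+\tau .
\]
If $h_0=\infty$, then $Q(t)=0$ and there is nothing to prove. Otherwise $\mu-\nu=1/(Ph_0)$, and $\pi_\nu(j,s)\ge Q(t')\ge e^{(t-t')h_0}Q(t)=e^{p/(2P)}Q(t)$.
\end{proof}

We deduce a lower deviation bound for the budget used at the reduced price. Its variance proxy is
\[
V_P=\sum_{j=1}^N\int_{|s|\le r}2|s|\,\chi\Bigl(\frac{p_j(s)}P\Bigr)\pi_{\lambda_r(0)}(j,s)\dd s,\qquad\text{where }\chi(M)=M^2e^{2-M/4}.
\]
Since $\sum_{P\in2^\bZ}\chi(p/P)$ is bounded uniformly in $p\ge0$,
\begin{equation}\label{eq:summable}
\sum_{P\in2^\bZ}V_P\lesssim\Gamma_{\bbeta^\star}(r).
\end{equation}

\begin{Lemma}\label{lem:deviation}
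Let $\mu\ge\lambda_r(0)$ and suppose that $\nu=\nu_P(\mu)>0$. For every $x>0$,
\[
\bP\bigl(S_r(\nu)\le B_r(\mu)-Px\bigr)\le\exp\Bigl(-\frac{x^2}{4V_P}\Bigr),
\]
where the right-hand side is read as $0$ if $V_P=0$.
\end{Lemma}
\begin{proof}
Let $X_j=\psi_j([\eta_{\nu,j}(y_j)]_r)$ and $L_j(s)=\max\{1,e^{p_j(s)/(2P)-4}\}$. By $\nu\le\mu$ and Lemma~\ref{lem:price}, $\pi_\nu(j,s)\ge L_j(s)\pi_\mu(j,s)$. Fix $\gamma>0$. Using $e^{-w}\le1-\frac w{1+w}$ for $w\ge0$, and then \eqref{eq:layer}, we get
\[
\log\bE e^{-\gamma X_j}\le-\bE\frac{\gamma X_j}{1+\gamma X_j}\le-\int_{|s|\le r}\frac{\gamma p_j(s)L_j(s)}{(1+\gamma\psi_j(s))^2}\,\pi_\mu(j,s)\dd s .
\]
For $L\ge1$ and $w\ge0$ we have $1-L/(1+w)^2\le2w/\sqrt L$. Indeed, the left-hand side is nonpositive if $1+w\le\sqrt L$, and is always at most $2w/(1+w)$. By independence, \eqref{eq:layer} for $B_r(\mu)$, and $\psi_j(s)\le|s|p_j(s)$,
\begin{align*}
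\log\bE e^{\gamma(B_r(\mu)-S_r(\nu))}
&\le\gamma\sum_j\int_{|s|\le r}p_j(s)\Bigl(1-\frac{L_j(s)}{(1+\gamma\psi_j(s))^2}\Bigr)\pi_\mu(j,s)\dd s\\
&\le\gamma^2\sum_j\int_{|s|\le r}2|s|\frac{p_j(s)^2}{\sqrt{L_j(s)}}\,\pi_\mu(j,s)\dd s\le\gamma^2P^2V_P .
\end{align*}
Markov's inequality, optimized over $\gamma$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We start from
\begin{equation}\label{eq:pairs}
\|\hat\bbeta\|_2^2=64\sum_j\int2|s|\,\one\{\hat\beta_j/s>8\}\dd s .
\end{equation}
If $\hat\beta_j/s>8$, then $\psi_j(s)\le1/8$, so $\mu_j(s)$ is defined. A pair is in \emph{class} $P\in2^\bZ$ if $P/2<p_j(s)\le P$. For such a pair let $\nu_j(s)=\nu_P(\mu_j(s))$, and let $\nu_j(s)=0$ if $p_j(s)=0$. Call a pair \emph{exceptional} if
\[
\hat\beta_j/s>8\qquad\text{and}\qquad y_j\sign(s)\le2|s|+\nu_j(s)p_j(s).
\]
Pairs with $p_j(s)=0$ are never exceptional, since $\hat\beta_j$ lies between $0$ and $y_j$. By item~1 of Lemma~\ref{lem:price}, the non-exceptional pairs contribute at most $128e\,\Gamma_{\bbeta^\star}(r)$ to the mean of \eqref{eq:pairs}. Let $Y_P$ be the sum over $j$ of the integral of $2|s|$ over the exceptional pairs of class $P$. In view of \eqref{eq:summable}, it suffices to prove $\bE Y_P\lesssim V_P$.

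\medskip\noindent\emph{Deterministic argument.}
Let $w_j$ be the supremum of $|s|$ over the exceptional pairs $(j,s)$ of class $P$, with $w_j=0$ if there are none. Suppose that $W=\sum_jw_j>0$, and choose $x\in2^\bZ$ with $x<W\le2x$. Then $Y_P\le\sum_jw_j^2\le4x^2$.

Pick a set of indices $J$ and exceptional pairs $(j,s_j)$, $j\in J$, of class $P$ with $\sum_{j\in J}|s_j|>x$. By convexity,
\begin{equation}\label{eq:freed}
\psi_j(\hat\beta_j)-\psi_j(2s_j)\ge6|s_j|p_j(s_j)\ge3P|s_j|\qquad(j\in J).
\end{equation}
Summing gives $3Px<1$, so we may define $\mu=\lambda_r(2Px)$ and $\nu=\nu_P(\mu)$. For $j\in J$ we have $\psi_j(s_j)\le P|s_j|\le2Px$. Hence $\mu_j(s_j)\le\mu$ and $\nu_j(s_j)\le\nu$. As the pair is exceptional, $y_j\sign(s_j)\le2|s_j|+\nu p_j(2s_j)$. The numbers $y_j$ and $s_j$ have the same sign, so \eqref{eq:threshold} gives
\[
|\eta_{\nu,j}(y_j)|\le2|s_j|<|\hat\beta_j|\qquad(j\in J).
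\]
It follows from \eqref{eq:kkt} that $\nu>\hat\lambda\ge0$. Consequently $|\eta_{\nu,i}(y_i)|\le|\hat\beta_i|$ for every index $i$. Combining this with \eqref{eq:freed}, and then using \eqref{eq:tight} with $\mu\ge\nu>0$, we find
\[
S_r(\nu)\le S_\infty(\nu)\le\Psi(\hat\bbeta)-3Px\le1-3Px=B_r(\mu)-Px .
\]

\medskip\noindent\emph{Stochastic argument.}
For fixed $P$ and $x$, the numbers $\mu$ and $\nu$ are deterministic, and $\mu\ge\lambda_r(0)$. Lemma~\ref{lem:deviation} bounds the probability of the last display. Summing over the possible values of $x$ gives
\[
\bE Y_P\le\sum_{x\in2^\bZ}4x^2\exp\Bigl(-\frac{x^2}{4V_P}\Bigr)\lesssim V_P .\qedhere
\]
\end{proof}

\subsection{The lower bound on the estimation error}
In this subsection, Assumption~\ref{ass:noise} holds with $\sigma=1$, and $\bbeta^\star=\vzero$. We have $\cR(\vzero)>0$, because $T$ contains a nonzero multiple of $\ve_1$. Set $r=9\cR(\vzero)^{1/2}$.

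\begin{Proposition}\label{prop:lower}
With this choice of $r$, $\Gamma(r)\lesssim\cR(\vzero)$.
\end{Proposition}

\begin{Lemma}\label{lem:room}
Let $\lambda>0$ and $B_r(\lambda)+r/(32\lambda)\le v\le1$. With probability at least $1/60$, both $\|\veta_\lambda(\bxi)\|_2<r$ and $S_\infty(\lambda)<v$ hold.
\end{Lemma}
\begin{proof}
By \eqref{eq:threshold}, $\lambda p_j(s)\le|\xi_j|$ for all $s$ strictly between $0$ and $\eta_{\lambda,j}(\xi_j)$. Integrating gives $\lambda\psi_j([\eta_{\lambda,j}(\xi_j)]_r)\le r|\xi_j|$. Thus $\lambda S_r(\lambda)/r$ is a sum of independent nonnegative variables with means at most $1$. Feige's inequality (Lemma~\ref{lem:feige}) with $\delta=1/32$ gives $\bP(S_r(\lambda)<v)\ge1/33$. Markov's inequality gives $\bP(\|\hat\bbeta\|_2\ge r)\le1/81$.

So $S_r(\lambda)<v$ and $\|\hat\bbeta\|_2<r$ hold together with probability at least $\frac1{33}-\frac1{81}>\frac1{60}$. On this event $\hat\lambda\le\lambda$, since otherwise $1=S_\infty(\hat\lambda)=S_r(\hat\lambda)\le S_r(\lambda)<1$. Hence $\|\veta_\lambda(\bxi)\|_2\le\|\hat\bbeta\|_2<r$, and $S_\infty(\lambda)=S_r(\lambda)<v$.
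\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Here $\pi_\lambda(j,s)=\frac12G(|s|+\lambda p_j(s))$. By \eqref{eq:small},
\begin{equation}\label{eq:cheap}
\lambda p_j(s/2)\le\tfrac18\quad\Longrightarrow\quad\pi_0(j,s)\le2\pi_\lambda(j,s/2).
\end{equation}

\noindent\emph{The first sum in \eqref{eq:Gamma}.}
Let $\lambda_0=\lambda_r(0)$, and let $\mu>0$ solve $B_r(\mu)+r/(32\mu)=1$. Such a $\mu$ exists by continuity, and $\mu\ge\lambda_0$. The variable $Y=\|[\veta_\mu(\bxi)]_r\|_2^2$ is a sum of independent terms in $[0,r^2]$. By Lemma~\ref{lem:room}, and since $e^{-w}\le1-w/2$ on $[0,1]$,
\[
\frac1{60e}\le\bE e^{-Y/r^2}\le\exp\Bigl(-\frac{\bE Y}{2r^2}\Bigr).
\]
Hence $\bE Y\le11r^2$.

The sum to be bounded equals $\sum_j\int_{|s|\le r}2|s|\pi_{\lambda_0}(j,s)\dd s$. By \eqref{eq:cheap} and a change of variables, the pairs with $\mu p_j(s)\le1/8$ contribute at most $8\,\bE Y$. For the other pairs, $2|s|\le16r\mu p_j(s)$. Write $\pi_{\lambda_0}=\pi_\mu+(\pi_{\lambda_0}-\pi_\mu)$, where both terms are nonnegative. By \eqref{eq:layer}, these pairs contribute at most
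\[
\bE Y+16r\mu\bigl(B_r(\lambda_0)-B_r(\mu)\bigr)\le\bE Y+r^2/2 .
\]
The first sum is therefore at most $100r^2=8100\,\cR(\vzero)$.

\medskip\noindent\emph{The second sum in \eqref{eq:Gamma}.}
Fix a pair with $|s|>r$ and $u=\psi_j(s)<1$. We claim that
\begin{equation}\label{eq:spike}
\pi_{\lambda_r(u)}(j,s)\le120\,\bP(\hat\beta_j/s>1/2).
\end{equation}
If $u=0$, then $p_j(s/2)=0$, and the claim follows from \eqref{eq:threshold} and \eqref{eq:kkt}.

If $u>0$, let $\lambda=\max\{\lambda_r(u),r/(16u)\}$. Lemma~\ref{lem:room} applies with $v=1-u/2$. So the event
\[
\Omega=\Bigl\{\sum_{i\ne j}\psi_i(\eta_{\lambda,i}(\xi_i))<1-u/2\Bigr\}
\]
has probability at least $1/60$, and it is independent of $\xi_j$. Suppose that $\Omega$ holds and that $\eta_{\lambda,j}(\xi_j)/s>1/2$. If $\hat\lambda\le\lambda$, then $\hat\beta_j/s>1/2$ by monotonicity. If $\hat\lambda>\lambda$, then
\[
\psi_j(\hat\beta_j)=1-\sum_{i\ne j}\psi_i(\hat\beta_i)>u/2\ge\psi_j(s/2).
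\]
As $\hat\beta_j$ has the sign of $s$, again $\hat\beta_j/s>1/2$. Thus $\bP(\hat\beta_j/s>1/2)\ge\pi_\lambda(j,s/2)/60$.

It remains to check that $\pi_{\lambda_r(u)}(j,s)\le2\pi_\lambda(j,s/2)$. This is clear if $\lambda=\lambda_r(u)$. Otherwise $\lambda=r/(16u)$. Convexity gives $p_j(s/2)\le2u/|s|$, so $\lambda p_j(s/2)\le1/8$ and \eqref{eq:cheap} applies. This proves \eqref{eq:spike}. Multiplying it by $2|s|$, integrating, and summing over $j$ bounds the second sum by $480\,\cR(\vzero)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo:main}}
Let $\sigma=1$. Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\cR(\vzero)\asymp\rho^2$. By \eqref{eq:shift}, $\cR(\bbeta^\star)\lesssim\|\bbeta^\star\|_2^2+\rho^2$ for every signal. Theorem~\ref{theo:noise} and Lemma~\ref{lem:kappa} give $\cR(\bbeta^\star)+1\asymp\tilde r^2+1$, so $\cR(\bbeta^\star)\asymp\tilde r^2$ once $\tilde r$ exceeds an absolute constant. By \eqref{eq:small}, Lemma~\ref{lem:floor} applies with $c=t=1/4$.

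Suppose that $\|\bbeta^\star\|_\infty>1/12$. Then Lemma~\ref{lem:floor} shows that $\cR(\bbeta^\star)\gtrsim1$ and $\tilde r^2\gtrsim1$. Hence $\tilde r^2\asymp\cR(\bbeta^\star)\lesssim\|\bbeta^\star\|_2^2+\rho^2$, as required.

Suppose that $\|\bbeta^\star\|_\infty\le1/12$. Then both $\cR(\bbeta^\star)$ and $\tilde r^2$ are at least $\|\bbeta^\star\|_2^2/4$. By \eqref{eq:shift}, $\cR(\bbeta^\star)\asymp\|\bbeta^\star\|_2^2+\rho^2$. By the triangle inequality,
\begin{equation}\label{eq:small_signal}
\cR(\bbeta^\star)\asymp\|\bbeta^\star\|_2^2+\bE\|\hat\bbeta\|_2^2,\qquad\tilde r^2\asymp\|\bbeta^\star\|_2^2+\bE\|\tilde\bbeta\|_2^2 .
\end{equation}
Proposition~\ref{prop:upper} with $r=\infty$ gives $\bE\|\hat\bbeta\|_2^2\lesssim\bE\|\tilde\bbeta\|_2^2$. Hence $\cR(\bbeta^\star)\lesssim\tilde r^2$, which completes the proof. \qed

\section{Summary and Outlook}
Under one separable convex constraint and i.i.d.\ symmetric noise with log-concave tails, the risk of least squares is given by Theorem~\ref{theo:main} up to absolute constants, at every signal and noise level. We have not tried to optimize the constants. Examples~\ref{ex:poincare} and~\ref{ex:two} show that the bound $\cR(\bbeta^\star)\lesssim\tilde r^2$ can fail for general Poincar\'e noise and for two constraints. We do not know what the sharp rate is below the noise variance in those two settings. Constraints that link neighbouring coordinates, as in shape-constrained regression, are also outside the scope of the method.

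\appendix
\section{Proofs of Theorems~\ref{theo:bodies} and~\ref{theo:fixed_q}}\label{app:bodies}

\subsection{Proof of Theorem~\ref{theo:bodies}}
By Theorem~\ref{theo:main} and \eqref{eq:small_signal}, it suffices to prove $\bE\|\tilde\bbeta\|_2^2\le50\,\bE\|\hat\bbeta\|_2^2$. We compare both estimators with the LSE that has budget $4$.

In case~1, extend $\psi_j$ to $I_j'=\bR$ by the same formula. In case~2, let $I_j'=I_j$. Let $T'=\{\bbeta\in\prod_jI_j':\Psi(\bbeta)\le4\}$ and $\bbeta'=\Proj_{T'}[\vy]$. Let $\eta'_{\lambda,j}$ be the proximal map of $\lambda\psi_j$ on $I_j'$. As in \eqref{eq:kkt}, $\beta_j'=\eta'_{\lambda',j}(y_j)$ for some $\lambda'\ge0$, and $\Psi(\bbeta')=4$ if $\lambda'>0$. Moreover, $\tilde\beta_j$ is the point of $I_j$ nearest to $\eta'_{\tilde\lambda,j}(y_j)$, and the two coincide when $\psi_j(\tilde\beta_j)<2$.

The event $\{\sum_{i\ne j}\psi_i(\tilde\beta_i)<2\}$ is independent of $y_j$. By Markov's inequality it has probability at least $1/2$. We claim that $|\beta_j'|\ge|\tilde\beta_j|$ on it. This is clear if $\lambda'\le\tilde\lambda$. If $\lambda'>\tilde\lambda$, then $\sum_{i\ne j}\psi_i(\beta_i')<2$, so $\psi_j(\beta_j')>2\ge\psi_j(\tilde\beta_j)$. Hence $\bE\|\tilde\bbeta\|_2^2\le2\,\bE\|\bbeta'\|_2^2$. It remains to show that $\|\bbeta'\|_2\le5\|\hat\bbeta\|_2$.

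In case~1, $T'=cT$ with $c=4^{1/q}\in[1,4]$, so $\bbeta'=c\,\Proj_T[\vy/c]$. The point $\Proj_T[\vy/c]$ minimizes $\frac c2\|\bbeta\|_2^2-\langle\vy,\bbeta\rangle$ over $T$, so its norm is nonincreasing in $c$. Thus $\|\bbeta'\|_2\le4\|\hat\bbeta\|_2$.

In case~2, $|\hat\beta_j|=\min\{1,(|y_j|-t)_+\}$ and $|\beta_j'|=\min\{1,(|y_j|-t')_+\}$, with $t=\hat\lambda/k$ and some $t'\in[0,t]$. If $t=0$, the two estimators agree. Otherwise $\|\hat\bbeta\|_1=k$. Let $\Delta=\min\{1,t-t'\}$, and let $m$ be the size of the support of $\hat\bbeta$. On that support $|\beta_j'|\ge\Delta$, so $m\Delta\le4k$. Therefore
\[
\|\bbeta'-\hat\bbeta\|_2^2\le\|\bbeta'-\hat\bbeta\|_\infty\|\bbeta'-\hat\bbeta\|_1\le3k\Delta\le12k^2/m\le12\|\hat\bbeta\|_2^2 .
\]
Since $1+\sqrt{12}<5$, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{theo:fixed_q}}\label{app:fixed_q}
Let $\sigma=1$. In this proof, constants depend on $q$ and $C_{\rm P}$. The Poincar\'e inequality implies exponential concentration of Lipschitz functions \cite{GM83}. Thus $\bE|F(\bxi)-\bE F(\bxi)|^m\le C(m,C_{\rm P})L^m$ for every $L$-Lipschitz $F$ and every $m>0$. In particular, each moment of $\xi_j$ is bounded. By symmetry and the Paley--Zygmund inequality, $\bP(\xi_j>1/2)=\bP(\xi_j<-1/2)\gtrsim1$.

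Put $\omega_j=a_j^{q'}/\|\va\|_{q'}^{q'-1}$. Then $\|\vomega\|_2^2$ is the fraction in \eqref{eq:closed}, and
\begin{equation}\label{eq:omega}
\sum_j(\omega_j/a_j)^q=1 .
\end{equation}
Let $\|\vx\|_*=\|(a_jx_j)_j\|_{q'}$. For $\vx\ne\vzero$, the form $\langle\vx,\cdot\rangle$ has maximum $\|\vx\|_*$ on $T$. Its unique maximizer $\vv(\vx)$ satisfies
\[
|v_j(\vx)|=\omega_j\bigl(|x_j|\,\|\va\|_{q'}/\|\vx\|_*\bigr)^{q'-1}.
\]
Jensen's inequality and the moment bounds give $\bE\|\bxi\|_*\asymp\|\va\|_{q'}$.

\medskip\noindent\emph{Step 1: $\cR(\vzero)\lesssim\|\vomega\|_2^2$.}
Comparing the objectives that define the two points gives $\|\Proj_T[\bxi]\|_2\le\|\vv(\bxi)\|_2$. So the event $\{\|\bxi\|_*\ge\frac12\bE\|\bxi\|_*\}$ contributes $\lesssim\|\vomega\|_2^2$ to the risk. Let $D=\max_{\bbeta\in T}\|\bbeta\|_2$. The norm $\|\cdot\|_*$ is $D$-Lipschitz, and $D\le\|\va\|_{2q'}$ by H\"older's inequality. The moment bound of order $2q'-2$ shows that the complementary event contributes $\lesssim D^2(D/\|\va\|_{q'})^{2q'-2}\le\|\vomega\|_2^2$.

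\medskip\noindent\emph{Step 2: proof of \eqref{eq:closed}.}
Fix $j$ and let $\vx=\Proj_T[\bxi]$. For a large constant $C$, with probability $\gtrsim1$ we have $|\xi_j|>1/2$ and $\|\bxi\|_*\le C\|\va\|_{q'}$. On this event, either $|x_j|\ge1/4$ or $|\xi_j-x_j|\ge1/4$. In the second case, $\vx=\vv(\bxi-\vx)$ and $\|\bxi-\vx\|_*\le\|\bxi\|_*$, so $|x_j|\gtrsim\omega_j$. Hence $\cR(\vzero)\gtrsim\sum_j\min\{1,\omega_j^2\}\ge\min\{1,\|\vomega\|_2^2\}$. Lemma~\ref{lem:floor} gives $\cR(\bbeta^\star)\gtrsim\min\{1,\|\bbeta^\star\|_2^2\}$. Together with Step~1 and \eqref{eq:shift}, these bounds prove \eqref{eq:closed}.

\medskip\noindent\emph{Step 3: $\min\{r_\self^2,1\}$ has the same order.}
Let $\theta=(\|\va\|_{q'}/\lambda_\self)^{q'-1}\in(0,\infty]$ and $d_j=\min\{1,\theta\omega_j\}$. Then
\[
r_\self^2=\sum_j\Bigl(\min\Bigl\{|\beta_j^\star|,\Bigl(\frac{|\beta_j^\star|}{\theta\omega_j}\Bigr)^{q-1}\Bigr\}^2+d_j^2\Bigr).
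\]
Comparing $|\beta_j^\star|$ with $\theta\omega_j$ shows that the $j$-th term is at least $\min\{1,|\beta_j^\star|^2\}$. This settles the case $\|\bbeta^\star\|_2\ge1$. If $\|\bbeta^\star\|_2<1$, it gives $r_\self^2\asymp\|\bbeta^\star\|_2^2+\sum_jd_j^2$. We must then show that
\begin{equation}\label{eq:d_omega}
\min\Bigl\{1,\sum_jd_j^2\Bigr\}\asymp\min\{1,\|\vomega\|_2^2\}.
\end{equation}

The first-order condition $|t|=|\zeta_j(t)|+\lambda_\self a_j^{-q}|\zeta_j(t)|^{q-1}$ gives $|\zeta_j(t)|\asymp\min\{|t|,\theta\omega_j|t|^{q'-1}\}$. The $y_j$ have bounded moments and $\bP(|y_j|>1/2)\gtrsim1$, so $\bE|\zeta_j(y_j)|^q\asymp d_j^q$. The $L^1$ and $L^2$ norms of $\sum_j|y_j/a_j|^q$ are both of order $\sum_ja_j^{-q}$. By the Paley--Zygmund inequality, \eqref{eq:shang_calibration} therefore implies
\begin{equation}\label{eq:calibration_order}
\sum_j(d_j/a_j)^q\asymp\min\Bigl\{1,\sum_ja_j^{-q}\Bigr\}.
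\end{equation}

If $\theta\|\vomega\|_\infty\le1$, then $d_j=\theta\omega_j$. By \eqref{eq:omega}, the left-hand side of \eqref{eq:calibration_order} is $\theta^q$, and $\sum_ja_j^{-q}\ge\|\vomega\|_\infty^{-q}$. Hence $\min\{1,1/\|\vomega\|_2\}\lesssim\theta\lesssim1$, which gives \eqref{eq:d_omega}. If $\theta\|\vomega\|_\infty>1$, then $\max_jd_j=1$ and $d_j\ge\omega_j/\|\vomega\|_\infty$. Now \eqref{eq:omega} and \eqref{eq:calibration_order} give $\|\vomega\|_\infty\gtrsim1$, so both sides of \eqref{eq:d_omega} are of order $1$.

\medskip\noindent\emph{Conclusion.}
We have shown that $\min\{\cR(\bbeta^\star),1\}\asymp\min\{r_\self^2,1\}$. If $r_\self\ge C'$, Theorem~\ref{theo:shang} gives $\cR(\bbeta^\star)\asymp r_\self^2$. Otherwise it gives $\cR(\bbeta^\star)\lesssim1$, and both minima can be dropped. \qed

\section{Auxiliary lemmas}\label{app:aux}

\subsection{Probabilistic tools}

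\begin{Lemma}[{\cite[Theorem 1]{Fei06}}]\label{lem:feige}
Let $X$ be a finite sum of independent nonnegative random variables, each with mean at most $1$. For every $\delta>0$, $\bP(X<\bE X+\delta)\ge\min\{\delta/(1+\delta),1/13\}$.
\end{Lemma}

The next lemma combines known arguments: convex Poincar\'e inequalities (see \cite{BG99} and \cite[Chapter 3]{BLM13}) and truncation at the typical size of the maximum. We include the proof.

\begin{Lemma}\label{lem:kappa}
Inequality \eqref{eq:kappa} holds with $\kappa^2=8\sigma^2$ under Assumption~\ref{ass:noise}. It holds with $\kappa^2=49\,\bE\max_j\xi_j^2$ whenever the $\xi_j$ are independent and square integrable.
\end{Lemma}
\begin{proof}
Grant Assumption~\ref{ass:noise} and let $Z=|\xi_1|$. Log-concavity gives $G(a+t)\le G(a)G(t)$, so $\int_a^\infty G\le\sigma G(a)$ for $a\ge0$. Integrating over $a$ shows that $\int_0^\infty\phi\,G\le\sigma\,\bE\phi(Z)$ for every continuous nondecreasing $\phi\ge0$.

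Let $f:\bR\to\bR$ be convex with Lipschitz derivative. The function $w(t)=\max\{|f'(t)|,|f'(-t)|\}$ is nondecreasing on $[0,\infty)$. With $H(t)=\int_0^tw$,
\[
\bE H(Z)^2=\int_0^\infty2HwG\le2\sigma\,\bE[H(Z)w(Z)].
\]
Since $|f(\xi_1)-f(0)|\le H(Z)$, the Cauchy--Schwarz inequality gives
\[
\Var f(\xi_1)\le\bE H(Z)^2\le4\sigma^2\bE w(Z)^2\le8\sigma^2\bE f'(\xi_1)^2 .
\]
By tensorization of the variance, $\Var F(\bxi)\le8\sigma^2\bE\|\nabla F(\bxi)\|_2^2$. This proves the first assertion.

For the second, let $M^2=\bE\max_j\xi_j^2$ and $\xi_j'=\xi_j\one\{|\xi_j|\le2M\}$. Put $d^2=\bE\|\bxi-\bxi'\|_2^2$ and $g^2=\bE\|\nabla F(\bxi)\|_2^2$. The events $A_j=\{|\xi_j|>2M\ge\max_{i\ne j}|\xi_i|\}$ are disjoint. By independence and Markov's inequality, $M^2\ge\sum_j\bE\xi_j^2\one_{A_j}\ge\frac34d^2$.

By convexity, resampling $\xi_j'$ decreases $F(\bxi')$ by at most $4M|\partial_jF(\bxi')|$. The Efron--Stein inequality thus gives $\Var F(\bxi')\le16M^2\bE\|\nabla F(\bxi')\|_2^2\le16M^2(g+d)^2$. Since $\nabla F$ is $1$-Lipschitz, $\bE|F(\bxi)-F(\bxi')|\le gd+d^2/2$. Altogether,
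\[
\bE|F(\bxi)-\bE F(\bxi)|\le4M(g+d)+2gd+d^2\le7Mg+7M^2 .\qedhere
\]
\end{proof}

\subsection{Computation of the examples}
We use the following fact twice. If $T$ is compact and $\langle\vx,\cdot\rangle$ has a unique maximizer on $T$, then $\Proj_T[t\vx]$ converges to that maximizer as $t\to\infty$.

\paragraph{Example~\ref{ex:chatterjee}.}
Step~1 of Appendix~\ref{app:fixed_q}, after rescaling, gives $\cR(\vzero)\lesssim\sum_ja_j^4/\sum_ja_j^2\le2N^{-1/2}$ for every $\sigma$. Let $w(t)$ be the standard Gaussian width of $T\cap tB_2^N$. It is nondecreasing, and constant for $t\ge1$. For $t<1$ we have $w(t)<w(1)$, because the maximizer of a Gaussian linear form on $T$ is close to $\ve_1$ with positive probability. So the maximizer of $\sigma w(t)-t^2/2$ tends to $1$.

\paragraph{Example~\ref{ex:l1}.}
Here the rate of \cite[Theorem 3]{Sha26} is $\bE(|\xi_1|-\lambda)_+^2$, where $\bE(|\xi_1|-\lambda)_+=\bE\min\{1,|\xi_1|\}$. The last expectation tends to $1$ as $\sigma\to\infty$, which forces $\lambda/\sigma\to\infty$. By the Cauchy--Schwarz inequality, the rate is at least $(1-o(1))/\bP(|\xi_1|>\lambda)\to\infty$.

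\paragraph{Example~\ref{ex:second}.}
Fix a small $\delta$ and let $N\to\infty$. The coordinates $j\ge2$ contribute at most $(N-1)\alpha^2\to0$ to the risk. They use a budget of at most $1-\delta$, so $\hat\lambda\le|\xi_1|$. Hence $|\hat\beta_j|=\alpha$ whenever $|\xi_j|\ge\alpha+w|\xi_1|$, and the proportion of such $j$ tends to $1$ in probability. It follows that $|\hat\beta_1|\le\delta+o_\bP(1)$, and so $\limsup_N\cR(\vzero)\le\delta^2$.

Let $\lambda_\delta$ solve $\bE\min\{1,(|\xi_1|-\lambda_\delta)_+\}=\delta$. Then $\tilde\lambda\le\lambda_\delta$, and the Cauchy--Schwarz inequality gives $\tilde r^2\ge\delta^2/\bP(|\xi_1|>\lambda_\delta)$. Finally, $\lambda_\delta\to\infty$ as $\delta\to0$.

\paragraph{Example~\ref{ex:poincare}.}
Let $L\ge2$, $N-1=\lceil e^{2L-1}\rceil$ and $\va=(1,1/L,\dots,1/L)$. Let $\xi_j=t\varepsilon_jZ_j$ with $Z_j=\min\{U_j,1\}+(U_j-L)_+$. Here the $U_j$ are standard exponential variables and the $\varepsilon_j$ are random signs, all independent. The variable $\varepsilon_jZ_j$ is a $1$-Lipschitz image of a two-sided exponential variable, whose Poincar\'e constant is $4$. Also $\bE Z_j^2\ge1/e$. Hence $C_{\rm P}\le4e$.

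We have $\bP(Z_j\ge1)=e^{-1}$, $\bP(Z_j>1)=e^{-L}$ and $\bP(Z_j\ge L)=\bP(Z_j>L)=e^{1-2L}$. As $t\to\infty$,
\[
B_\infty(t)\ge(N-1)\,\bE\min\{2,Lt(Z_2-L)_+\}\longrightarrow2(N-1)e^{1-2L}\ge2 .
\]
So $\tilde\lambda>t$ for large $t$, and then $\tilde\beta_1=0$ unless $Z_1>1$. For $j\ge2$, $\tilde\beta_j^2\le2L^{-2}\psi_j(\tilde\beta_j)$. Thus $\tilde r^2\le4e^{-L}+2L^{-2}$.

The event $\{Z_1\ge1,\ \max_{j\ge2}Z_j<L\}$ has probability at least $e^{-5}$. On it, $\hat\bbeta\to\varepsilon_1\ve_1$ as $t\to\infty$. Hence $\liminf_t\cR(\vzero)\ge e^{-5}$, and it remains to take $L$ large.

\paragraph{Example~\ref{ex:two}.}
Take the multipliers
\[
\lambda_1=\varepsilon(\sigma-2\varepsilon),\qquad\lambda_2=\frac1{1+\varepsilon}\Bigl(\sigma-\frac1{(1+\varepsilon)(N-2)}\Bigr).
\]
Since $\varepsilon+1/(1+\varepsilon)>1$, we have $\lambda_1+\lambda_2>\sigma$ for large $\sigma$. The surrogate then has $\tilde\beta_1=0$, $\tilde\beta_2=2\varepsilon\one\{\xi_2>0\}$, and $|\tilde\beta_j|=1/((1+\varepsilon)(N-2))$ for $j\ge3$. Both constraints hold with equality on average, and the risk is at most $2\varepsilon^2+1/(N-2)$. When $\xi_2<0$, the unique maximizer of $\langle\bxi,\cdot\rangle$ on $T$ is $\sign(\xi_1)\ve_1$. Hence $\liminf_{\sigma\to\infty}\cR(\vzero)\ge1/2$.

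\begin{thebibliography}{AJPU25}
\bibitem[AJPU25]{AJPU25} L.~Aolaritei, M.~I. Jordan, R.~Pathak and A.~Ulichney. Revisiting mean estimation over $\ell_p$ balls: Is the MLE optimal? arXiv:2506.10354, 2025.
\bibitem[BG99]{BG99} S.~G. Bobkov and F.~G\"otze. Discrete isoperimetric and Poincar\'e-type inequalities. \emph{Probab. Theory Related Fields}, 114:245--277, 1999.
\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Cel19]{Cel19} M.~Celentano. Approximate separability of symmetrically penalized least squares in high dimensions: characterization and consequences. arXiv:1906.10319, 2019.
\bibitem[Cha14]{Cha14} S.~Chatterjee. A new perspective on least squares under convex constraint. \emph{Ann. Statist.}, 42(6):2340--2381, 2014.
\bibitem[Fei06]{Fei06} U.~Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. \emph{SIAM J. Comput.}, 35(4):964--984, 2006.
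\bibitem[GM83]{GM83} M.~Gromov and V.~D. Milman. A topological application of the isoperimetric inequality. \emph{Amer. J. Math.}, 105(4):843--854, 1983.
\bibitem[Pat26]{Pat26} R.~Pathak. On the metric projection onto a convex set: reverse H\"older inequalities and upper bounds. arXiv:2607.05117, 2026.
\bibitem[PN24]{PN24} A.~Prasadan and M.~Neykov. Some facts about the optimality of the LSE in the Gaussian sequence model with convex constraint. arXiv:2406.05911, 2024.
\bibitem[PZ26]{PZ26} R.~Pathak and N.~Zhivotovskiy. Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes. arXiv:2603.02714, 2026.
\bibitem[Sha26]{Sha26} Z.~Shang. On the instance-specific sharp rates for constrained least squares estimators in the sequence model. arXiv:2611.11959, 2026.
\bibitem[WFW20]{WFW20} Y.~Wei, B.~Fang and M.~J. Wainwright. From Gauss to Kolmogorov: Localized measures of complexity for ellipses. \emph{Electron. J. Stat.}, 14, 2020. arXiv:1803.07763.
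\end{thebibliography}
\end{document}
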